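\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{defn}{Definition}
\newtheorem*{theorem-non}{Theorem}

\newcommand{\R}{\mathbb R}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\CH}{\mathbb{CH}}
\newcommand{\HP}{\mathbb{HP}}
\newcommand{\W}{\hat W}
\newcommand{\Kh}{\hat K_{2n}}
\newcommand{\J}{\mathcal J}
\newcommand{\Sy}{\mathcal S}
\newcommand{\En}{\mathcal E}
\newcommand{\bi}{\mathsf b}
\newcommand{\vep}{\varepsilon}
\newcommand{\dV}{\,dV_g}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\sgn}{\operatorname{sgn}}

\begin{document}
\title{Higher Self-Duality and Sharp Pontryagin Bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

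\begin{abstract}
We extend Aazami's signed-square formula for the top Pontryagin number of a Riemannian $4n$-manifold to every linear combination of Pontryagin numbers, the signature included. Each formula bounds a conformal energy from below, and the Fubini--Study metric attains all of these bounds at once. We also bound the ordinary Weyl energy $\int|W|^{2n}$ from below by a multiple of $|p_1^n|$. For $n=2$ and for $n\geq500$ we obtain the optimal constant and classify the equality cases; in particular, the Fubini--Study conformal structure is then the unique absolute minimizer on $\CP^{2n}$. For the remaining $n$ our constant is within a factor of four of the optimal one.
\end{abstract}

\maketitle

\section{Introduction}

Let $(M,g)$ be a closed oriented Riemannian $4$-manifold, with Weyl operator $\W\colon\Lambda^2\to\Lambda^2$ and signature $\tau(M)$. Hirzebruch's formula
\begin{equation}\label{eq:hir}
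3\tau(M)=p_1(M)=\frac1{4\pi^2}\int_M\big(|\W^+|^2-|\W^-|^2\big)\dV
\end{equation}
writes the signature as a difference of two conformal energies; see \cite{besse}. It also gives a sharp lower bound for $\int_M|\W|^2\dV$, and so shows that the Fubini--Study metric minimizes this energy on $\CP^2$.

Aazami \cite{aazami} recently found a version of \eqref{eq:hir} in every dimension $4n$. He replaced $\W$ by the Thorpe--Kulkarni operator $\Kh\colon\Lambda^{2n}\to\Lambda^{2n}$, the totally trace-free part of the $n^{\text{th}}$ exterior power of the curvature, and proved that
\begin{equation}\label{eq:aaz}
\gamma_n\,p_n(M)=\int_M\big(|\Kh^+|^2-|\Kh^-|^2\big)\dV,\qquad
\gamma_n=(2\pi)^{2n}\Big(\frac{2^nn!}{(2n)!}\Big)^{2}.
\end{equation}
Thus $\int_M|\Kh|^2\dV\geq\gamma_n|p_n(M)|$, and he showed that $\CP^{2n}$ attains this bound.

Two features of \eqref{eq:hir} are lost in \eqref{eq:aaz} when $n\geq2$, as we assume from now on. The first, noted in \cite{aazami}, is that only one Pontryagin number appears, and it does not determine the signature. Our first result removes this restriction. Let $P$ be any real polynomial of weight $n$ in the Pontryagin classes, where $p_k$ has weight $k$.

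\begin{theorem-non}
There is a natural tensor $K_P$, homogeneous of degree $n$ in the Weyl tensor, with an orthogonal splitting $K_P=K_P^++K_P^-$ whose summands are exchanged by reversing orientation, such that
$$
P(M)=\int_M\big(|K_P^+|^2-|K_P^-|^2\big)\dV
$$
on every closed oriented Riemannian $4n$-manifold. The conformal energy $\int_M|K_P|^2\dV$ is therefore at least $|P(M)|$, with equality exactly when $K_P^+$ or $K_P^-$ vanishes. Complex projective and complex hyperbolic metrics give equality for every $P$.
\end{theorem-non}

For $P=p_n$ one has $K_P=\gamma_n^{-1/2}\Kh$, and this is Aazami's theorem. Any Pontryagin form can be written as a difference of sums of squares in many ways; the point is to do so without losing the equality case. We achieve this with one additional tensor $D$, which is quadratic in $W$ and vanishes on complex space forms. In dimension eight, for instance,
\begin{equation}\label{eq:sig8}
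\tau(M)=\int_M\Big(\frac{9}{160\pi^4}\big(|\hat K_4^+|^2-|\hat K_4^-|^2\big)
+\frac1{72}\big(|D^-|^2-|D^+|^2\big)\Big)\dV,
\end{equation}
and both $\CP^4$ and $\HP^2$ attain the resulting bound.

The second feature lost in \eqref{eq:aaz} is the sharp bound for the Weyl energy itself, which in dimension $4n$ is the conformal invariant
$$
\En_W(g)=\int_M|\W|^{2n}\dV,\qquad|\W|^2=\tr\W^2 .
$$
Kobayashi \cite{kobayashi} introduced the problem of determining its infimum, and observed that the infimum is positive if some Pontryagin number is nonzero. Our second result concerns the best constant. Put
$$
C_n=\frac1{(2n)!}\Big(\frac{24\pi^2\,n(2n-1)}{4n-1}\Big)^{n}.
$$

\begin{theorem-non}
Let $(M,g)$ be a closed, connected, oriented Riemannian $4n$-manifold, with $n=2$ or $n\geq500$. Then
$$
\int_M|\W|^{2n}\dV\geq C_n\,|p_1^n(M)|.
$$
Equality holds if and only if $g$ is locally conformally flat, or $(M,g)$ is conformal to $\CP^{2n}$ with the Fubini--Study metric or to a quotient of complex hyperbolic space. For every $n\geq2$ the inequality holds with $C_n/4$ in place of $C_n$.
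\end{theorem-non}

We have not been able to remove the factor $1/4$ for $3\leq n\leq499$. The threshold $500$ comes from our estimates, which we have not optimized.

Besides \cite{aazami}, the closest earlier work on the first theorem is that of Labbi \cite{labbi}. He expressed all Pontryagin forms in terms of double forms, and bounded the top one by the squared norm of the $n^{\text{th}}$ exterior power of $W$. The role of $D$ is analogous to that of the Bochner tensor in the Chern number inequality of Chen and Ogiue \cite{chenOgiue}. As for the second theorem, Maity \cite{maity} studied the \emph{local} minimality of rank-one symmetric metrics for $\En_W$. We know of no earlier determination of a nonzero infimum of $\En_W$ in a dimension greater than four. Our equality statement relies on a theorem of Nikolayevsky \cite{nikolayevsky}, which extends work of Bla\v zi\'c and Gilkey \cite{blazicGilkey}.

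Section \ref{sec:operators} sets up notation and states what we use from \cite{aazami}. Section \ref{sec:self-duality} constructs $K_P$ and proves the first theorem. The pointwise inequalities behind the second theorem are proved in Section \ref{sec:powers}, by Gaussian averaging, and in Section \ref{sec:eight}, by triality. Section \ref{sec:weyl} integrates them and treats equality.

\section{Curvature operators and Pontryagin forms}\label{sec:operators}

Put $m=2n$. Let $V$ be an oriented Euclidean space of dimension $2m=4n$, identified with its dual, and let $e_1,\dots,e_{2m}$ be an orthonormal basis. The forms $e_{i_1}\wedge\cdots\wedge e_{i_p}$, $i_1<\cdots<i_p$, are orthonormal, and powers of forms are exterior powers.

Let $\Sy$ be the space of self-adjoint operators on $\Lambda^2$, with $\ip AB=\tr(AB)$. We write $\|A\|_1$ for the sum of the absolute values of the eigenvalues of $A$. The Bianchi map $\bi\colon\Sy\to\Lambda^4$ is the linear map with $\bi(\zeta\otimes\zeta)=\zeta^2$. Its kernel consists of the algebraic curvature operators; in particular it contains the identity $I$ and all Weyl operators. The adjoint of $\bi$ is $\phi\mapsto\hat\phi$, where $\ip{\hat\phi\zeta}{\eta}=\ip\phi{\zeta\wedge\eta}$, and $|\hat\phi|^2=6|\phi|^2$. Hence the orthogonal projection $A_{\Lambda^4}$ of $A$ onto the operators $\hat\phi$ satisfies
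\begin{equation}\label{eq:bianchi-norm}
|A_{\Lambda^4}|^2=\tfrac16|\bi(A)|^2 .
\end{equation}

Given a Weyl operator $\W$, form the skew matrix of two-forms $\Omega_{ij}=\W(e_i\wedge e_j)$, and set
$$
X=-\frac1{4\pi^2}\Omega^2,\qquad s_k=\tfrac12\tr X^k\quad(k\geq1).
$$
The Pontryagin forms of a metric depend only on its Weyl tensor \cite{avez}. Therefore the $s_k$ are the Newton polynomials in the Pontryagin forms $p_1,p_2,\dots$, and in particular
\begin{equation}\label{eq:p1}
p_1=s_1=\frac1{4\pi^2}\bi(\W^2).
\end{equation}
We denote by $P(g)$ the top-degree form defined by $P$, and by $P(M)$ its integral.

Next we describe the Weyl operator of $\CP^m$. Define a complex structure by $Je_{2i-1}=e_{2i}$, and put
$$
\omega_i=e_{2i-1}\wedge e_{2i},\qquad\omega=\frac1{\sqrt m}\sum_{i=1}^m\omega_i,\qquad
\J(u\wedge v)=Ju\wedge Jv.
$$
Then $|\omega|=1$, $\J^2=I$, and $\J\omega_i=\omega_i$. Evaluating on basis elements gives
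\begin{equation}\label{eq:omega2}
\widehat{\omega^2}=2\,\omega\otimes\omega-\tfrac2m\J,
\end{equation}
so that $\ip\W\J=m\ip{\W\omega}\omega$ for every Weyl operator. The Fubini--Study metric is Einstein, and its curvature operator is a multiple of $I+\J+2m\,\omega\otimes\omega$. Its Weyl operator, and that of $\CH^m$, are thus multiples of the trace-free operator
\begin{equation}\label{eq:WJ}
\W_J=mh\,\omega\otimes\omega+\tfrac h2\J-\ell I,\qquad
h=\frac{2m-1}{2(m^2-1)},\quad\ell=\frac3{4(m^2-1)} .
\end{equation}
This is normalized so that $\W_J\omega=\omega$. Using \eqref{eq:omega2} and $\bi(\W_J^2)=\bi\big((\W_J+\ell I)^2\big)$, we find
\begin{equation}\label{eq:wc}
|\W_J|^2=w:=\tfrac32mh,\qquad
\bi(\W_J^2)=m(m+1)h^2\omega^2=cw\,\omega^2,
\end{equation}
where $c=\frac{2m-1}{3(m-1)}=\frac23+\frac1{6n-3}$. We will also use the elementary relations
\begin{equation}\label{eq:elementary}
mh\leq1,\qquad\frac1w=\frac23+\frac1{3m}-\frac1{m(2m-1)}\leq\frac23+\frac1{6n}\leq c .
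\end{equation}

Finally, the operator $\Kh$ is a homogeneous polynomial of degree $n$ in $\W$, because the Ricci terms of the curvature contribute only traces. We need the following facts about it.

\begin{lemma}[{\cite[Lemma 3, Theorems 2 and 3]{aazami}}]\label{lem:aazami}
The operator $\Kh$ commutes with the Hodge star, and its restrictions $\Kh^\pm$ to $\Lambda^{2n}_\pm$ satisfy
$$
\gamma_n\,p_n(g)=\big(|\Kh^+|^2-|\Kh^-|^2\big)\dV.
$$
If $\W$ is a multiple of $\W_J$ and $V$ has the complex orientation, then $\Kh^-=0$.
\end{lemma}

\section{Higher self-duality and arbitrary Pontryagin forms}\label{sec:self-duality}

On $\CP^{2n}$ every Pontryagin form is a multiple of a power of $p_1$. We begin with a tensor that measures the failure of this property. Let $\iota_j$ denote contraction with $e_j$, and associate to a four-form $\phi$ the symmetric matrix of four-forms
$$
L(\phi)_{ij}=\delta_{ij}\phi+\tfrac14\big(e_i\wedge\iota_j\phi+e_j\wedge\iota_i\phi\big).
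$$
Now define
$$
y=\frac{p_1}{2n+1},\qquad D=X-L(y).
$$
Thus $D$ is a four-form with values in $S^2V$, and it is quadratic in $\W$.

\begin{lemma}[Trace identities]\label{lem:D}
We have $\tr D=0$. With the convention $s_0=2n+1$,
\begin{equation}\label{eq:tk}
t_k:=\tfrac12\tr(D^2X^{k-2})=s_k-2ys_{k-1}+y^2s_{k-2}\qquad(k\geq2).
\end{equation}
Moreover, $D=0$ whenever $\W$ is a multiple of $\W_J$.
\end{lemma}

\begin{proof}
Let $\theta$ be the column of one-forms $e_1,\dots,e_{4n}$. The first Bianchi identity reads $\Omega\theta=0$, so $X\theta=0$. From $\sum_je_j\wedge\iota_j\phi=4\phi$ we obtain
$$
\tr L(\phi)=(4n+2)\phi,\qquad L(\phi)\theta=0.
$$
Hence $\tr D=0$ and $D\theta=0$. By symmetry, $\theta^tX=\theta^tD=0$ as well.

Let $N$ be any matrix of even forms with $N\theta=0$ and $\theta^tN=0$. The last two terms in the definition of $L(y)$ contribute nothing to $\tr(L(y)N)$, so
$$
\tr(DN)=\tr(XN)-y\tr N .
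$$
Taking $N=X^j$ gives $\frac12\tr(DX^j)=s_{j+1}-ys_j$ for $j\geq1$. For $j=0$ both sides of this equation vanish. Taking $N=DX^{k-2}$ now gives \eqref{eq:tk}.

For the last statement, note that adding a multiple of $I$ to $\W$ adds a multiple of $\theta\theta^t$ to $\Omega$. This does not change $\Omega^2$, since $\theta^t\theta=0$. We may therefore compute with the operator $\J+2\psi\otimes\psi$, where $\psi=\sqrt m\,\omega$. Let $\mathsf J$ be the matrix $(\psi(e_i,e_j))$ and let $\eta=\mathsf J\theta$, so that $\eta_i=\iota_i\psi=Je_i$. Then $\Omega=\eta\eta^t+2\psi\mathsf J$. Since $\eta^t\eta=0$, $\mathsf J\eta=-\theta$, and $\eta^t\mathsf J=\theta^t$,
$$
-\Omega^2=4\psi^2I+2\psi(\theta\eta^t-\eta\theta^t)=4L(\psi^2).
$$
Thus $X=L(\phi)$ for some $\phi$, and taking traces shows that $\phi=y$.
\end{proof}

To reach the middle degree, we multiply $D$ by $n-2$ copies of the $\Lambda^2$-valued two-form $\Omega$, using the tensor product on the values. This gives a $2n$-form
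$$
T=D\wedge\Omega^{\otimes(n-2)}\quad\text{with values in}\quad
\mathbb V=S^2V\otimes S^{n-2}(\Lambda^2).
$$

\begin{lemma}[Reduction to the top form]\label{lem:reduction}
Let $a_P=P(\CP^{2n})/\binom{2n+1}n$. There is a self-adjoint $O(V)$-equivariant endomorphism $B_P$ of $\mathbb V$, depending only on $P$ and vanishing for $P=p_n$, such that for every metric
\begin{equation}\label{eq:reduction}
P(g)=a_P\,p_n(g)+\ip{(*\otimes B_P)T}T\dV.
\end{equation}
\end{lemma}

\begin{proof}
By Newton's identities and \eqref{eq:tk}, the polynomial ring $\R[p_1,\dots,p_n]$ is freely generated by $y,t_2,\dots,t_n$. On $\CP^{2n}$ all the $t_k$ vanish by Lemma \ref{lem:D}, while $\int y^n=1$ and $p_n(\CP^{2n})=\binom{2n+1}n$. The coefficient of $y^n$ in $P-a_Pp_n$ is therefore zero. Hence there is a unique expansion
$$
P-a_Pp_n=\sum_{k=2}^nt_kU_k,
$$
with $U_k$ a polynomial of weight $n-k$ in $y,t_2,\dots,t_k$.

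Rewrite each $U_k$ in terms of the $s_j$, and write the factor $t_k$ in front of it as $\frac12\tr(D^2X^{k-2})$. The right-hand side becomes $\Pi(D,\Omega)$, where $\Pi$ is an $O(V)$-invariant polynomial on $S^2V\times\Lambda^2$ of bidegree $(2,2n-4)$. Polarize $\Pi$ completely and divide its arguments into two equal groups. This defines an invariant symmetric bilinear form on $\mathbb V$, hence an operator $B_P$, with
$$
\Pi(\mathsf D,\mathsf O)=\ip{B_P(\mathsf D\otimes\mathsf O^{\otimes(n-2)})}{\mathsf D\otimes\mathsf O^{\otimes(n-2)}}
$$
for all $\mathsf D\in S^2V$ and $\mathsf O\in\Lambda^2$. This polynomial identity remains valid over the commutative algebra of even forms. Substituting $D$ and $\Omega$, and using $\phi\wedge\phi'=\ip{*\phi}{\phi'}\dV$ on $\Lambda^{2n}$, gives \eqref{eq:reduction}.
\end{proof}

Let $|B_P|^{1/2}$ and $\sgn B_P$ be the operators given by the spectral theorem, with $\sgn0=1$. Both are $O(V)$-equivariant, so they act on the corresponding tensor bundle of any Riemannian $4n$-manifold.

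\begin{defn}[$P$-self-duality]
Regard $\Kh$ as a $2n$-form with values in $\Lambda^{2n}$, and set
$$
K_P=\Big(\sqrt{|a_P|/\gamma_n}\;\Kh,\ |B_P|^{1/2}T\Big)\in\Lambda^{2n}\otimes(\Lambda^{2n}\oplus\mathbb V).
$$
Let $K_P^\pm$ be its components in the $(\pm1)$-eigenspaces of the self-adjoint involution $*_P=*\otimes(\sgn a_P\oplus\sgn B_P)$. A metric is \emph{$P$-self-dual} if $K_P^-=0$, and \emph{$P$-anti-self-dual} if $K_P^+=0$.
\end{defn}

A change of orientation changes the sign of $*_P$ and so exchanges $K_P^+$ and $K_P^-$. For $P=p_n$ we recover the higher self-duality of \cite{aazami}.

\begin{thm}[General Pontryagin identity]\label{thm:general}
On any oriented Riemannian $4n$-manifold,
\begin{equation}\label{eq:general}
P(g)=\big(|K_P^+|^2-|K_P^-|^2\big)\dV.
\end{equation}
If $M$ is closed, the energies $\En_P^\pm=\int_M|K_P^\pm|^2\dV$ are conformally invariant, and
\begin{equation}\label{eq:general-bound}
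\En_P:=\int_M|K_P|^2\dV=|P(M)|+2\min\{\En_P^+,\En_P^-\}.
\end{equation}
Thus $\En_P\geq|P(M)|$, with equality exactly for the $P$-self-dual and $P$-anti-self-dual metrics. With their complex orientations, $\CP^{2n}$ and $\CH^{2n}$ are $P$-self-dual for every $P$.
\end{thm}

\begin{proof}
By construction,
$$
|K_P^+|^2-|K_P^-|^2=\ip{*_PK_P}{K_P}
=\frac{a_P}{\gamma_n}\big(|\Kh^+|^2-|\Kh^-|^2\big)+\ip{(*\otimes B_P)T}T.
$$
Lemmas \ref{lem:aazami} and \ref{lem:reduction} turn this into \eqref{eq:general}. Integration gives $\En_P^+-\En_P^-=P(M)$, and \eqref{eq:general-bound} follows because $\En_P=\En_P^++\En_P^-$.

In an orthonormal frame, the components of $K_P^\pm$ are universal homogeneous polynomials of degree $n$ in $\W$. Under $g\mapsto e^{2u}g$ they are multiplied by $e^{-2nu}$, and the volume form by $e^{4nu}$. This proves conformal invariance.

On $\CP^{2n}$ and $\CH^{2n}$ we have $T=0$ by Lemma \ref{lem:D} and $\Kh^-=0$ by Lemma \ref{lem:aazami}. Hence $K_P^-=0$ if $a_P\geq0$. If $a_P<0$, the same argument gives $K_P^+=0$; so in the last sentence of the theorem, $P$ is understood to have its sign chosen with $P(\CP^{2n})\geq0$. With either sign, equality holds in the energy bound on $\CP^{2n}$ and on compact quotients of $\CH^{2n}$.
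\end{proof}

In particular, the constant in $\En_P\geq|P(M)|$ is optimal whenever $P(\CP^{2n})\neq0$. This covers every monomial $p_{i_1}\cdots p_{i_k}$, the signature, and the $\hat A$-genus.

Let us work out the signature in dimension eight. Here $T=D$ and $t_2=\frac45p_1^2-2p_2$, so
$$
\tfrac1{45}(7p_2-p_1^2)=\tfrac1{10}p_2-\tfrac1{36}t_2 .
$$
Let $D^\pm$ consist of the self-dual and anti-self-dual parts of the forms $D_{ij}$, with $|D^\pm|^2=\sum_{i,j}|D_{ij}^\pm|^2$. Then $t_2=\frac12(|D^+|^2-|D^-|^2)\dV$. Since $\gamma_2=16\pi^4/9$, we obtain \eqref{eq:sig8}. Self-duality for the signature thus means that $\hat K_4^-=0$ and $D^+=0$.

\begin{prop}
The symmetric metric on $\HP^2$, suitably oriented, is self-dual for the signature.
\end{prop}

\begin{proof}
Let $\Sigma_\pm$ be the half-spin representations, and let $S_0^k$ denote trace-free symmetric powers. Then $\Lambda^4_\pm\cong S^2_0\Sigma_\pm$. The block $\hat K_4^-$ lies in the irreducible module whose highest weight is four times that of $\Sigma_-$ (see the proof of \cite[Lemma 4]{aazami}), namely $S^4_0\Sigma_-$. For one of the two orientations, the group $Sp(2)\times Sp(1)$ acts on $\Sigma_+$ as on $\R^5\oplus\R^3$, and on $\Sigma_-$ as on $V=\mathbb H^2$.

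The latter action is transitive on the unit sphere, so it fixes no nonzero harmonic quartic. Hence $\hat K_4^-=0$. Next, $S^2_0V$ has irreducible summands of dimensions $30$ and $5$, both nontrivial under $Sp(2)$. Neither occurs in
$$
\Lambda^4_+\cong\R\oplus S^2_0\R^5\oplus(\R^5\otimes\R^3)\oplus S^2_0\R^3.
$$
The invariant tensor $D^+\in\Lambda^4_+\otimes S^2_0V$ must therefore vanish.
\end{proof}

\section{Powers of the first Pontryagin form}\label{sec:powers}

We now turn to the Weyl energy. For a real or complex top-degree form $\phi$, define the number $[\phi]$ by $\phi=[\phi]\,\frac{m!}{m^n}\,dV$, so that $[\omega^m]=\pm1$. In view of \eqref{eq:p1}, we must estimate
$$
F(\W)=[\bi(\W^2)^n].
$$
By \eqref{eq:wc}, $|F(\W_J)|=c^n|\W_J|^{2n}$.

Any unit two-form can be written as $\beta=\sum b_i\omega_i$, with $b_i\geq0$, in a suitable orthonormal basis. Once $\beta$ is given, the symbols $J,\J,\omega$ will refer to such a basis. We orient $V$ by that basis, which does not affect $|F|$. Put
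$$
\sigma=\ip\beta\omega=\frac1{\sqrt m}\sum_ib_i,\qquad\delta=1-\sigma^2,
$$
so that $\delta=0$ if and only if $\beta=\omega$. The next lemma uses Wick's formula to reduce powers of four-forms to powers of two-forms.

\begin{lemma}[Gaussian bounds]\label{lem:gauss}
Let $A\in\Sy$.

\emph{(a)} If $A\geq0$ and $\tr A=1$, then $|[\bi(A)^n]|\leq1$. If in addition no eigenvalue of $A$ exceeds $\frac47$, then $|[\bi(A)^n]|\leq4(\frac47)^n$.

\emph{(b)} Let $\beta$ be a unit two-form with $A\beta=0$. If $z\in\mathbb C$, $0<r\leq1$, and $u:=|z|\,\|A\|_1/r<1$, then
$$
\big|[(\beta^2+z\,\bi(A))^n]\big|\leq\frac{(1-(1-r)\delta)^n}{1-u}.
$$
\end{lemma}

\begin{proof}
We use the Hermitian inner product on complex forms. By \cite{youla}, any complex two-form can be written as $\chi=\sum c_if_{2i-1}\wedge f_{2i}$, with $c_i\geq0$ and $(f_j)$ a unitary basis. Let $\omega'=m^{-1/2}\sum f_{2i-1}\wedge f_{2i}$, a unit form. The arithmetic-geometric mean inequality gives
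\begin{equation}\label{eq:pf1}
|[\chi^m]|=m^n\prod_ic_i\leq|\ip\chi{\omega'}|^m\leq|\chi|^m.
\end{equation}
The matrix of $\sqrt m\,\omega'$ in the basis $(e_j)$ is unitary, so its entries have modulus at most one. Hence $\sigma':=|\ip\beta{\omega'}|\leq\sigma$. If $\chi=x\beta+Y$ with $Y\perp\beta$, then $|\ip\chi{\omega'}|\leq|x|\sigma'+|Y|\sqrt{1-\sigma'^2}$. Since $\sigma'^2+r(1-\sigma'^2)\leq1-(1-r)\delta$, the Cauchy--Schwarz inequality yields
\begin{equation}\label{eq:pf2}
|[(x\beta+Y)^m]|\leq(1-(1-r)\delta)^n\big(|x|^2+|Y|^2/r\big)^n.
\end{equation}

Let $\xi_0,\xi_1,\dots$ be independent standard real Gaussian variables. Two-forms commute, so Wick's formula applies to any finite family $\zeta_a$ of them:
\begin{equation}\label{eq:wick}
\mathbb E\Big(\sum_a\xi_a\zeta_a\Big)^{2n}=(2n-1)!!\,\Big(\sum_a\zeta_a^2\Big)^n.
\end{equation}
If $u_1,u_2,\ldots\geq0$ have sum $u<1$, convexity gives $\mathbb E(\sum u_a\xi_a^2)^k\leq(2k-1)!!\,u^k$. Therefore
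\begin{equation}\label{eq:moment}
\frac{\mathbb E\big(\xi_0^2+\sum_{a\geq1}u_a\xi_a^2\big)^n}{(2n-1)!!}
\leq\sum_{k=0}^n\binom nk^2\binom{2n}{2k}^{-1}u^k\leq\frac1{1-u}.
\end{equation}

For (b), write $A=\sum_{a\geq1}\lambda_a\beta_a\otimes\beta_a$, with the $\beta_a$ orthonormal and orthogonal to $\beta$. Apply \eqref{eq:wick} to $\zeta_0=\beta$ and $\zeta_a=\sqrt{z\lambda_a}\,\beta_a$, and then use \eqref{eq:pf2} and \eqref{eq:moment}.

For (a), formulas \eqref{eq:pf1} and \eqref{eq:wick} bound $|[\bi(A)^n]|$ by $\mathbb E(\sum\lambda_a\xi_a^2)^n/(2n-1)!!$, a convex function of the eigenvalues $\lambda_a$. This function equals $1$ at the vertices of the simplex $\{\lambda_a\geq0,\ \sum\lambda_a=1\}$. If we also require $\lambda_a\leq\frac47$, the vertices are the permutations of $(\frac47,\frac37,0,\dots,0)$. There \eqref{eq:moment}, with $u=\frac34$, gives the bound $4(\frac47)^n$.
\end{proof}

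\begin{prop}\label{prop:large}
Every Weyl operator on $\R^{4n}$ satisfies $|F(\W)|\leq4c^n|\W|^{2n}$. If $n\geq500$, then $|F(\W)|\leq c^n|\W|^{2n}$, with equality if and only if $\W$ is a multiple of $\W_J$ for some orthogonal complex structure $J$.
\end{prop}

\begin{proof}
For $n\leq4$ we have $4c^n>1$, and Lemma \ref{lem:gauss}(a) suffices. So let $n\geq5$ and $\W\neq0$. Rescale $\W$ so that $1$ is an eigenvalue of largest modulus, and let $\beta=\sum b_i\omega_i$ be a corresponding unit eigenform. Put
$$
t=|\W|^{-2},\qquad\Delta=|\W|^2-w.
$$
Note that $t<1$, because $\tr\W=0$. We first show that $F$ can be large only if $\W$ is close to $\W_J$, and then that $\W_J$ is the only maximizer in that neighborhood.

\emph{Step 1: the constraint imposed by the Bianchi identity.}
Let $\kappa=\sum b_i^4$, so that $|\beta^2|^2=2(1-\kappa)$. We have $\ip\W{\beta\otimes\beta}=1$, and $\W$ is orthogonal to $I$ and to all the operators $\hat\phi$. Remove these components from $\beta\otimes\beta$, using \eqref{eq:bianchi-norm}, and apply the Cauchy--Schwarz inequality. The result is
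$$
t\leq1-\frac{1-\kappa}3-\frac1{m(2m-1)}=\frac1w+\frac13\Big(\kappa-\frac1m\Big).
$$
Write $b_i=\sigma/\sqrt m+v_i$, where $\sum v_i=0$ and $\sum v_i^2=\delta$. Then
$$
\kappa\leq\frac{\sigma^4+6\sigma^2\delta}m+\frac{4\delta^{3/2}}{\sqrt m}+\delta^2\leq\frac{1+8\delta}m+2\delta^2,
$$
since $\sigma^4+6\sigma^2\delta\leq1+4\delta$ and $4\delta^{3/2}/\sqrt m\leq4\delta/m+\delta^2$. Recalling that $w\leq\frac32$ and $1+\Delta/w=1/(wt)$, we conclude that
\begin{equation}\label{eq:constraint}
t\leq\frac1w+\frac23\,\delta\Big(\delta+\frac2n\Big),\qquad
\frac\Delta w\geq-\delta\Big(\delta+\frac2n\Big).
\end{equation}

\emph{Step 2: the global estimate.}
If $t\leq\frac47$, Lemma \ref{lem:gauss}(a) gives $t^n|F|\leq4(\frac47)^n$. If $t>\frac47$, apply Lemma \ref{lem:gauss}(b) to $A=\W^2-\beta\otimes\beta$, with $z=1$ and $r=\frac43\|A\|_1=\frac{4(1-t)}{3t}<1$. This gives
\begin{equation}\label{eq:global}
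t^n|F|\leq4H^n,\qquad H=t\big(1-(1-r)\delta\big)=\tfrac47+\big(t-\tfrac47\big)\big(1-\tfrac73\delta\big).
\end{equation}
If $\delta\geq\frac37$, then $0<H\leq\frac47$. If $\delta<\frac37$, we use \eqref{eq:elementary} and \eqref{eq:constraint} in the form $t-\frac47\leq\frac2{21}(1+\frac7{4n}+\frac{14\delta}n+7\delta^2)$. Multiplying out,
\begin{equation}\label{eq:H}
H\leq\frac23+\frac1{6n}-\frac29\delta Q\leq c-\frac29\delta Q,\qquad
Q=1-3\delta+7\delta^2+\frac{14\delta-17/4}n.
\end{equation}
The quantity $Q$ is affine in $1/n$. At $1/n=0$ it is at least $\frac{19}{28}$, and at $n=5$ it equals $\frac3{20}-\frac\delta5+7\delta^2>0$. Hence $H\leq c$, which proves the first assertion.

From now on assume that $n\geq500$ and that
\begin{equation}\label{eq:hyp}
|F(\W)|\geq c^n|\W|^{2n}.
\end{equation}
It remains to show that $\W=\W_J$. Since $4(\frac47)^n<c^n$, we must have $t>\frac47$ and $\delta<\frac37$. Moreover $Q\geq\frac{19}{28}-\frac{17}{2000}>\frac23$, and \eqref{eq:global} gives $H\geq4^{-1/n}c$. By \eqref{eq:H}, $\frac4{27}\delta\leq(c\log4)/n$, where $c<0.668$. Also $H\leq t$, so that $|\W|^2\leq4^{1/n}/c\leq4^{1/n}w$. Thus
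\begin{equation}\label{eq:small}
\delta\leq\frac{6.3}n,\qquad\Delta\leq\frac{2.1}n .
\end{equation}

\emph{Step 3: comparison with a model operator.}
Replace $\omega$ by $\beta$ in \eqref{eq:WJ}, and set
$$
S=mh\,\beta\otimes\beta+\tfrac h2\J-\ell I,\qquad E=\W-S,\qquad\vep=|E|.
$$
Since $\J\beta=\beta$, the operator $S$ has the same spectrum as $\W_J$, and $S\beta=\beta$. Hence $|S|^2=w$, $\tr E=0$, and $E\beta=0$. The component of $\omega$ orthogonal to $\beta$ has squared norm $\delta$, so
\begin{equation}\label{eq:Eomega}
|\ip{E\omega}\omega|\leq\delta\vep,\qquad\ip{S\omega}\omega=1-mh\,\delta.
\end{equation}
By \eqref{eq:omega2}, $\ip\W S=mh+\frac{mh}2\ip{\W\omega}\omega$. Expanding $|\W-S|^2$ therefore gives
\begin{equation}\label{eq:eps}
\vep^2=\Delta+mh\big(1-\ip{\W\omega}\omega\big)\leq\Delta+\delta(1+\vep).
\end{equation}
By \eqref{eq:small}, $\vep^2\leq0.017+0.013\,\vep$, and so $\vep\leq0.15$.

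Now let $A_1=\frac h2(\J E+E\J)$. Then
$$
(\W+\ell I)^2=cw\,\beta\otimes\beta+\tfrac{h^2}4I+A_1+E^2 .
$$
Since $\bi(\W)=\bi(I)=0$, we obtain $F(\W)=(cw)^nf(1)$, where
$$
f(z)=\sum_kf_kz^k=[(\beta^2+z\,\bi(A))^n],\qquad A=\frac{A_1+E^2}{cw}.
$$
By \eqref{eq:hyp} and Bernoulli's inequality,
\begin{equation}\label{eq:lower}
|f(1)|\geq(1+\Delta/w)^n\geq1+n\Delta/w.
\end{equation}

\emph{Step 4: the terms of second order in $E$.}
Both $A_1$ and $E^2$ annihilate $\beta$. We have $|A_1|\leq h\vep\leq\vep/m$ and $\dim\Lambda^2<2m^2$, so $\|A_1\|_1\leq\sqrt2\,\vep$. Since $cw\geq1$, it follows that $\|A\|_1\leq a:=1.57\,\vep$. If $a>0$, Lemma \ref{lem:gauss}(b) with $r=1$ gives $|f(z)|\leq3$ on the circle $|z|=2/(3a)$. Cauchy's estimate then yields $|f_k|\leq3(3a/2)^k$ for $k\geq1$, which is trivially true if $a=0$. Hence
\begin{equation}\label{eq:higher}
\sum_{k\geq2}|f_k|\leq\frac{27a^2/4}{1-3a/2}\leq26\,\vep^2.
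\end{equation}
The coefficient $f_1=n[\beta^{m-2}\wedge\bi(A)]$ is linear in $A$. The same argument, with $E^2$ in place of $A$ and $\vep^2$ in place of $a$, bounds the contribution of $E^2$ by $\frac92\vep^2$. Writing $\rho=\bi(A_1)$, we get
\begin{equation}\label{eq:f1}
|f_1|\leq\tfrac92\vep^2+n\big|[\beta^{m-2}\wedge\rho]\big|.
\end{equation}

\emph{Step 5: the term of first order in $E$.}
Put $x_i=\sqrt m\,b_i$, so that the $x_i$ have mean $\sigma$ and the $x_i^2$ have mean $1$. Let $\pi_{ij}=\prod_{k\neq i,j}x_k$, and let $\bar\pi$ be the mean of these numbers over all $i<j$. Maclaurin's inequalities show that the mean of the $\pi_{ij}^2$ is at most $1$, and that
\begin{equation}\label{eq:maclaurin}
0\leq f_0=\prod_ix_i\leq\bar\pi^{m/(m-2)}\leq\bar\pi\leq\sigma^{m-2}=(1-\delta)^{n-1}.
\end{equation}
Expanding $\beta^{m-2}$ gives $[\beta^{m-2}\wedge\rho]=\ip\phi\rho$, where
$$
\phi=\frac1{m-1}\sum_{i<j}\pi_{ij}\,\omega_i\wedge\omega_j=\frac{m\bar\pi}{2(m-1)}\,\omega^2+\phi'
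$$
and
$$
|\phi'|^2=\frac1{(m-1)^2}\sum_{i<j}(\pi_{ij}-\bar\pi)^2\leq\tfrac23(1-\bar\pi^2).
$$
By \eqref{eq:omega2} and $\tr E=0$, we have $\ip\rho{\omega^2}=2h\ip{E\omega}\omega$. Thus \eqref{eq:Eomega} gives $n|\ip\rho{\omega^2}|\leq\delta\vep$. By \eqref{eq:bianchi-norm}, $n|\rho|\leq\sqrt{3/2}\,\vep$. Therefore
\begin{equation}\label{eq:linear}
n\big|[\beta^{m-2}\wedge\rho]\big|\leq\delta\vep+\vep\sqrt{1-\bar\pi^2}\leq\delta\vep+2\vep^2+\tfrac14(1-\bar\pi).
\end{equation}

\emph{Step 6: conclusion.}
Combining \eqref{eq:higher}--\eqref{eq:linear}, and then using \eqref{eq:eps} and $\vep\leq0.15$, we find
$$
|f(1)|\leq1-\tfrac34(1-\bar\pi)+33\vep^2+\delta\vep\leq1-\tfrac34(1-\bar\pi)+33\Delta+39\delta.
$$
Comparison with \eqref{eq:lower} gives
\begin{equation}\label{eq:final}
\tfrac34(1-\bar\pi)+(n-33w)\frac\Delta w\leq39\delta.
\end{equation}
Here $0<n-33w<n$, and $\Delta/w\geq-9\delta/n$ by \eqref{eq:constraint} and \eqref{eq:small}. Hence $1-\bar\pi\leq64\delta$. On the other hand, \eqref{eq:maclaurin} and \eqref{eq:small} give
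$$
1-\bar\pi\geq\frac{(n-1)\delta}{1+(n-1)\delta}\geq\frac{499}{7.3}\,\delta\geq68\delta.
$$
It follows that $\delta=0$, so $\beta=\omega$ and $S=\W_J$. Then \eqref{eq:final} gives $\Delta\leq0$, and \eqref{eq:eps} gives $E=0$. Thus $\W=\W_J$.
\end{proof}

\section{The eight-dimensional case}\label{sec:eight}

In dimension eight, triality converts the problem into one about the Ricci contraction of $\W^2$. We solve that problem first.

\begin{lemma}\label{lem:ricci}
Let $\W$ be a Weyl operator on $\R^8$ with $|\W|=1$. In any orthonormal basis, the numbers $q_i=\sum_j|\W(e_i\wedge e_j)|^2$ satisfy
$$
\sum_iq_i=2,\qquad\sum_iq_i^2\leq\frac{38}{27}.
$$
Up to sign, the operators that attain equality in some basis lie in a single $SO(8)$-orbit.
\end{lemma}

\begin{proof}
The identity $\sum q_i=2|\W|^2$ is immediate.

\emph{Step 1: reduction to diagonal operators.}
Decompose $\W=\sum\W_\chi$ according to the characters $\chi$ of the group of sign changes $e_i\mapsto\pm e_i$. Each $\W_\chi$ is a Weyl operator, and each $q_i$ is a quadratic form invariant under this group. The vector $(q_i)$ of $\W$ is therefore a convex combination of those of the normalized nonzero $\W_\chi$.

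A nontrivial character that occurs here is a product of four or of two signs. In the first case, four of the $q_i$ equal $\frac12$ and the rest vanish, so $\sum q_i^2=1$. In the second case, with indices $i,j$, the only entries are the six numbers $x_k=\ip{\W(e_i\wedge e_k)}{e_j\wedge e_k}$, and they satisfy $\sum x_k=0$ and $2\sum x_k^2=1$. Then $q_i=q_j=\frac12$ and $q_k=2x_k^2\leq\frac56$, so the sum of squares is at most $\frac12+\frac56<\frac{38}{27}$. By convexity, both the inequality and its equality case reduce to the trivial character, that is, to diagonal $\W$.

\emph{Step 2: coordinates on the diagonal operators.}
Let $\W(e_i\wedge e_j)=k_{ij}\,e_i\wedge e_j$, where $\sum_{j\neq i}k_{ij}=0$ for each $i$. Order the basis so that $q_1\geq\cdots\geq q_8$. Put $x=k_{12}$, and for distinct $i,j\geq3$ write
$$
k_{1i}=-\frac x6+u_i,\qquad k_{2i}=-\frac x6+v_i,\qquad k_{ij}=\frac x{15}+z_{ij}.
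$$
The trace conditions become $\sum u_i=\sum v_i=0$ and $\sum_jz_{ij}=-(u_i+v_i)$. Let $U=|u|^2+|v|^2$ and $Z=\sum_{i<j}z_{ij}^2$. Then
$$
|u+v|^2=-\sum_{i<j}z_{ij}(u_i+v_i+u_j+v_j)\leq2\sqrt Z\,|u+v|,
$$
so $|u+v|\leq2\sqrt Z$. Direct expansion gives
$$
1=\tfrac75x^2+U+Z,\qquad q_1=\tfrac76x^2+|u|^2,\qquad q_2=\tfrac76x^2+|v|^2.
$$
Since $|u|^2\leq(|v|+2\sqrt Z)^2\leq5(|v|^2+Z)$, we obtain $q_1\leq\frac56$. Furthermore,
\begin{equation}\label{eq:d}
d:=\tfrac53-q_1-q_2=\tfrac23U+\tfrac53Z\geq\tfrac34|u+v|^2.
\end{equation}

\emph{Step 3: the estimate.}
If $d\geq\frac16$, then $(q_i)$ is majorized by $(\frac56,\frac23,\frac12,0,\dots,0)$. In that case $\sum q_i^2\leq\frac{25}{18}<\frac{38}{27}$.

Suppose that $d\leq\frac16$. For $i\geq3$,
$$
q_i=\tfrac7{90}x^2-\tfrac7{15}x(u_i+v_i)+q_i',\qquad q_i'=u_i^2+v_i^2+\sum_jz_{ij}^2 .
$$
We have $\sum q_i'=U+2Z\leq\frac32d$ and $x^2\leq\frac57$. By \eqref{eq:d}, the vector $(q_3,\dots,q_8)$ is thus within distance $\frac12\sqrt d+\frac32d$ of a constant vector. Its entries sum to $\frac13+d$. Consequently,
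\begin{align*}
\sum_iq_i^2&\leq\big(\tfrac56\big)^2+\big(\tfrac56-d\big)^2+\tfrac16\big(\tfrac13+d\big)^2+\big(\tfrac12\sqrt d+\tfrac32d\big)^2\\
&=\tfrac{38}{27}-d\Big(\tfrac{14}9-\tfrac76d-\tfrac14\big(1+3\sqrt d\big)^2\Big).
\end{align*}
The last factor decreases with $d$ and exceeds $\frac1{10}$ at $d=\frac16$. This proves the inequality. Equality forces $d=0$, hence $U=Z=0$ and $x^2=\frac57$. Then $\W$ is determined up to sign by the plane spanned by $e_1$ and $e_2$, and $SO(8)$ acts transitively on planes.
\end{proof}

\begin{prop}\label{prop:eight}
Every Weyl operator on $\R^8$ satisfies $|F(\W)|\leq c^2|\W|^4$, with equality if and only if $\W$ is a multiple of some $\W_J$.
\end{prop}

\begin{proof}
Let $|\W|=1$ and $\alpha=\bi(\W^2)$, so that $\alpha^2=(|\alpha^+|^2-|\alpha^-|^2)\,dV$. Here $m!/m^n=\frac32$ and $c=\frac79$. It therefore suffices to show that $|\alpha^\pm|^2\leq\frac{49}{54}$, with equality only for multiples of some $\W_J$. Since we may reverse the orientation, we treat only $\alpha^+$.

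Identify $\Lambda^2$ with $\mathfrak{so}(8)$. The space $\Sy$ is the sum of five inequivalent irreducible modules: the multiples of $I$, the trace-free Ricci part, the two halves of $\Lambda^4$, and the Weyl part \cite[Chapter 1.G]{besse}. Their highest weights are $0$, $2\varpi_1$, $2\varpi_3$, $2\varpi_4$, and $2\varpi_2$. Automorphisms of $\mathfrak{so}(8)$ are isometries, and act on $\Sy$ by conjugation. By triality \cite[\S20.3]{fultonHarris}, they realize every permutation of $\varpi_1,\varpi_3,\varpi_4$ and fix $\varpi_2$. Choose an automorphism $\Theta$ that carries the $\Lambda^4_+$-part to the trace-free Ricci part.

Then $\W'=\Theta\W\Theta^{-1}$ is a unit Weyl operator, and $(\W')^2=\Theta\W^2\Theta^{-1}$. Choose an orthonormal basis that diagonalizes the Ricci contraction of $(\W')^2$. The eigenvalues of this contraction are the numbers $q_i$ of $\W'$. The trace-free Ricci part of $(\W')^2$ thus has squared norm $\frac16\sum(q_i-\frac14)^2$. By \eqref{eq:bianchi-norm} and Lemma \ref{lem:ricci},
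$$
|\alpha^+|^2=\sum_iq_i^2-\frac12\leq\frac{49}{54}.
$$
Because $\Theta$ normalizes the group of inner automorphisms, the maximizers again lie, up to sign, in a single $SO(8)$-orbit. By \eqref{eq:wc}, the operator $\W_J/|\W_J|$ is a maximizer when $J$ is positively oriented. This identifies the orbit.
\end{proof}

\section{Fubini--Study metrics and the Weyl energy}\label{sec:weyl}

The equality case uses the following special case of \cite[Theorem 3]{nikolayevsky}. Suppose that a connected Riemannian manifold has dimension greater than four, and that at each point its Weyl operator is a multiple, possibly zero, of some $\W_J$. Then the manifold is everywhere locally conformal to one fixed model, which is Euclidean space or a complex or quaternionic projective or hyperbolic space.

\begin{thm}[Sharp Weyl bound]\label{thm:weyl}
Let $(M,g)$ be a closed, connected, oriented Riemannian $4n$-manifold, $n\geq2$. Then $\En_W(g)\geq\frac14C_n|p_1^n(M)|$. If $n=2$ or $n\geq500$, then
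\begin{equation}\label{eq:weyl}
\En_W(g)\geq C_n|p_1^n(M)|,
\end{equation}
with equality if and only if $g$ is locally conformally flat, or $(M,g)$ is conformal to $\CP^{2n}$ with the Fubini--Study metric or to an isometric quotient of $\CH^{2n}$.
\end{thm}

\begin{proof}
By \eqref{eq:p1} and the definitions of $F$ and $c$,
$$
C_n\,p_1^n(g)=c^{-n}F(\W)\dV.
$$
Both inequalities follow by integrating Propositions \ref{prop:large} and \ref{prop:eight}. If $W=0$, both sides of \eqref{eq:weyl} vanish. On $\CP^{2n}$ and on quotients of $\CH^{2n}$, the function $F(\W)$ is constant and has modulus $c^n|\W|^{2n}$. So equality holds for these metrics, and hence throughout their conformal classes.

Conversely, equality in \eqref{eq:weyl} forces $|F(\W)|=c^n|\W|^{2n}$ at every point. Thus $\W$ is everywhere a multiple of some $\W_J$, and Nikolayevsky's theorem applies. The quaternionic models cannot occur: their Weyl operators are nonzero, and their isotropy groups preserve no line in $\Lambda^2$, whereas $\W_J$ has a simple eigenvalue.

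Unless $g$ is locally conformally flat, it is therefore locally conformal to $\CP^{2n}$ or $\CH^{2n}$, and $\W$ vanishes nowhere. The metric $|\W|\,g$ depends only on the conformal class of $g$, so it is locally isometric to a constant multiple of the model metric. Since $M$ is closed, $(M,|\W|\,g)$ is a quotient of the rescaled model. Finally, every diffeomorphism of $\CP^{2n}$ has nonzero Lefschetz number, so $\CP^{2n}$ has no nontrivial free quotient.
\end{proof}

This determines Kobayashi's infimum on $\CP^{2n}$ and on closed complex hyperbolic manifolds in these dimensions. It also gives manifolds on which the infimum is positive and is not attained.

\begin{cor}
Let $n=2$ or $n\geq500$, and let $M_k$ be the connected sum of $k\geq1$ copies of $\CP^{2n}$. Then
$$
\inf_g\En_W(g)=k\,(2n+1)^nC_n\quad\text{on }M_k .
$$
For $k=1$, the minimizers are exactly the metrics conformally diffeomorphic to the Fubini--Study metric. For $k\geq2$, there are no minimizers.
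\end{cor}

\begin{proof}
We have $p_1^n(M_k)=k(2n+1)^n$, so Theorem \ref{thm:weyl} gives the lower bound and shows that it is attained when $k=1$. The upper bound for general $k$ follows because $\inf\En_W$ is subadditive under connected sums \cite[\S2]{kobayashi}. A minimizer must therefore give equality in \eqref{eq:weyl}. Since $M_k$ is simply connected and $p_1^n(M_k)\neq0$, such a metric is conformally diffeomorphic to the Fubini--Study metric. This requires $k=b_2(M_k)=1$.
\end{proof}

\begin{thebibliography}{Aaz25}
\footnotesize

\bibitem[Aaz25]{aazami} A.~B. Aazami, \emph{Higher self-duality}, arXiv:2512.19050 (2025).

\bibitem[Ave70]{avez} A.~Avez, \emph{Characteristic classes and Weyl tensor: applications to general relativity}, Proc. Nat. Acad. Sci. U.S.A. \textbf{66} (1970), 265--268.

\bibitem[Bes87]{besse} A.~L. Besse, \emph{Einstein Manifolds}, Springer, 1987.

\bibitem[BG04]{blazicGilkey} N.~Bla\v zi\'c and P.~Gilkey, \emph{Conformally Osserman manifolds and conformally complex space forms}, Int. J. Geom. Methods Mod. Phys. \textbf{1} (2004), 97--106.

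\bibitem[CO75]{chenOgiue} B.-Y. Chen and K.~Ogiue, \emph{Some characterizations of complex space forms in terms of Chern classes}, Quart. J. Math. Oxford \textbf{26} (1975), 459--464.

\bibitem[FH91]{fultonHarris} W.~Fulton and J.~Harris, \emph{Representation Theory: A First Course}, Springer, 1991.

\bibitem[Kob85]{kobayashi} O.~Kobayashi, \emph{On a conformally invariant functional of the space of Riemannian metrics}, J. Math. Soc. Japan \textbf{37} (1985), 373--389.

\bibitem[Lab14]{labbi} M.~L. Labbi, \emph{Remarks on Bianchi sums and Pontrjagin classes}, arXiv:1402.4059 (2014).

\bibitem[Mai14]{maity} S.~Maity, \emph{On the stability of $L^p$-norms of curvature tensor at rank one symmetric spaces}, arXiv:1408.1989 (2014).

\bibitem[Nik10]{nikolayevsky} Y.~Nikolayevsky, \emph{Conformally Osserman manifolds}, Pacific J. Math. \textbf{245} (2010), 315--358; numbering as in arXiv:0810.5621.

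\bibitem[You61]{youla} D.~C. Youla, \emph{A normal form for a matrix under the unitary congruence group}, Canad. J. Math. \textbf{13} (1961), 694--704.

\end{thebibliography}
\end{document}
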